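# Boundary measures for double divergence form elliptic equations: measurable coefficients and the sharp condition for absolute continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev and Shaposhnikov proved that a nonnegative, sufficiently integrable solution of a double divergence form elliptic equation with continuous leading coefficients has a measure as its boundary value. We remove both the continuity and the integrability assumptions. They left open whether the measure induced on an interior surface is always absolutely continuous. We show that it is not, and that the exact threshold for the modulus of continuity is the square Dini condition. The sufficiency part is pointwise and holds for measurable coefficients.

## 1. Introduction

Let $d\ge2$ and $d<p<\infty$, and write $q'=q/(q-1)$. Let $D\subset\mathbb R^d$ be a bounded $C^2$ domain with boundary $\Gamma$, outer normal $\nu$ and surface measure $\sigma$. We study

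$$\operatorname{div}^2(\varrho A)-\operatorname{div}(\varrho b)=\operatorname{div}^2G-\operatorname{div}h.\tag{1}$$

The matrices $A,G$ are symmetric and measurable, and

$$\theta I\le A\le\theta^{-1}I,\qquad b\in L^p(D),\qquad G\in L^\infty(D),\qquad h\in L^1(D).$$

When the equation is posed on an open set $\Omega\supset\overline D$, these conditions are assumed locally in $\Omega$. We write $A\in\mathrm{VMO}$ if $A$ has vanishing mean oscillation in a neighbourhood of $\overline D$. Matrices carry the operator norm.

A *solution* is a function $\varrho$ with $\varrho,\varrho b\in L^1_{loc}$ that satisfies (1) in distributions. Let $X_p=W^{2,p}(D)\cap W^{1,p}_0(D)\subset C^1(\overline D)$. A solution $\varrho\in L^{p'}(D)$ has *trace* $m$, a finite signed measure on $\Gamma$, if

$$\int_D\big[(\varrho A-G):D^2u+(\varrho b-h)\cdot\nabla u\big]dx=\int_\Gamma\partial_\nu u\,dm\qquad\text{for all }u\in X_p.\tag{2}$$

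For continuous $A$ this is exactly the Dirichlet problem of [BS], whose boundary measure $\eta$ is given by $m=(A\nu\cdot\nu)\eta$.

### Previous results

Bogachev and Shaposhnikov [BS, Theorems 2.1 and 2.3] proved that a nonnegative solution has a trace if $A$ and $G$ are continuous and $\varrho\in L^{p'}(D)$. For signed solutions they assume boundedness. They also proved that, for continuous $A$, every measure is the trace of a unique solution in $L^{p'}(D)$.

For nonnegative solutions on $\Omega\supset\overline D$, they left open whether the trace is always absolutely continuous. They proved that it is on almost every sphere with a given centre [BS, Theorem 2.2].

If the coefficients have Dini mean oscillation, solutions are continuous, so their interior traces are absolutely continuous. This theory is due to Dong and Kim [DK] and Dong, Escauriaza and Kim [DEK]; see [BRS, GK, DKL] for later developments. For merely continuous $A$, solutions can be unbounded [B1].

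Boundary data given by functions are treated in [E, EM], and the boundary behaviour of quotients of solutions in [B2]. Interior estimates that do not depend on the continuity of $A$ appear in [FS, BKR]. For measurable coefficients, existence for a related boundary value problem, and nonuniqueness when $d\ge3$, are shown in [SS, §4].

### New results

**Theorem 1.**

(a) *Every nonnegative solution of (1) in $D$ belongs to $L^q(D)$ for all $1\le q<d'$ and has a unique trace $m$. Moreover,*

$$\|\varrho\|_{L^q(D)}\le C(\|m\|+\|G\|_\infty+\|h\|_1),\qquad \|m\|\le C(\|\varrho\|_{L^1(D)}+\|G\|_\infty+\|h\|_1),$$

*where $C=C(d,\theta,p,q,\|b\|_p,D)$. If $G=0$, then $m\ge0$.*

(b) *Let $G=0$ and $h=0$. Every finite nonnegative measure on $\Gamma$ is the trace of a nonnegative solution. If $A\in\mathrm{VMO}$, or if $d=2$, the trace is a bijection from the set of all nonnegative solutions in $D$ onto the set of these measures.*

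(c) *Let $G=0$, $h=0$ and $A\in\mathrm{VMO}$. Every signed solution $\varrho\in L^{p'}_{loc}(\Omega)$ is, near $\overline D$, a difference of two nonnegative solutions. In particular, it has a trace.*

Part (a) assumes no continuity of the coefficients and nothing about $\varrho$ near $\Gamma$. The Poisson kernel shows that $q=d'$ is impossible. Section 6 shows that (c) fails for continuous $G\neq0$, even when $A=I$. We make no uniqueness claim for measurable $A$ when $d\ge3$.

Write $(f)_S$ for the mean of $f$ over $S$, and $f_{x,r}=(f)_{B(x,r)}$. Fix a finite exponent $s>d$. **If $A\in\mathrm{VMO}$, any finite $s>1$ is allowed.** Put

$$\beta(x,r)=\big(|A-A_{x,r}|^s+|G-G_{x,r}|^s\big)_{B(x,r)}^{1/s},\qquad E=\Big\{x\in\Gamma:\int_0\beta(x,r)^2\frac{dr}r<\infty\Big\}.$$

**Theorem 2.** *Let $\varrho\ge0$ solve (1) in $\Omega\supset\overline D$, with $h\in L^p_{loc}(\Omega)$, and let $m$ be its trace on $\Gamma$.*

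(a) *The measure $m|_E$ is absolutely continuous with respect to $\sigma$. For $\sigma$-a.e. $x\in E$,*

$$\frac{dm}{d\sigma}(x)=\lim_{r\to0}\,(\varrho_{x,r}A_{x,r}-G_{x,r})\nu(x)\cdot\nu(x).$$

(b) *If $\int_0\sup_{x\in\Gamma}\beta(x,r)^2\,dr/r<\infty$, then $m\ll\sigma$ and $dm/d\sigma\in L^q(\Gamma)$ for every $q<\infty$.*

(c) *If $G=0$, $h=0$ and $\varrho\not\equiv0$ in $D$, the density is positive a.e. on $E$. Under the hypothesis of (b), its reciprocal also lies in $L^q(\Gamma)$ for every $q<\infty$.*

Bounded coefficients of Dini mean oscillation satisfy the hypothesis of (b) with $s=2$. Indeed, they are VMO, and their squared $L^2$ oscillation is at most a constant times their $L^1$ oscillation. By linearity, (a) and (b) also hold for the signed solutions of Theorem 1(c).

**Theorem 3.** *Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(t)^2dt/t=\infty$. Let $D\subset\{x_d>0\}$ be a smooth bounded convex domain whose boundary contains $\Sigma=\{x_d=0,\ |x|<4\}$. Then there are*

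$$A=\operatorname{diag}(a,1,\dots,1),\qquad \tfrac12\le a\le2,\qquad |a(x)-a(y)|\le\omega(|x-y|),$$

*and an a.e. positive solution $\varrho\in L^{d'}_{loc}(\mathbb R^d)$ of $\operatorname{div}^2(\varrho A)=0$ on $\mathbb R^d$ whose trace, restricted to $\Sigma$, is a nonzero singular measure.*

Thus the question in [BS] has a negative answer. For the Kolmogorov equation ($G=0$, $h=0$), a concave modulus $\omega$ of $A$ forces all interior traces to be absolutely continuous **if and only if** $\int_0^1\omega(t)^2dt/t<\infty$. For $\omega(t)\sim|\log t|^{-\alpha}$ this means $\alpha>1/2$, whereas the Dini theory needs $\alpha>1$.

The same threshold is known for a different object, the elliptic measure of a divergence form operator [FJK]. That result and the examples in [CFK] suggested Theorems 2 and 3.

## 2. Three lemmas

Choose $t_0\in(0,1)$ and $\delta\in C^2(\overline D)$ such that $\delta=\operatorname{dist}(\cdot,\Gamma)$ where this distance is at most $t_0$, and $\delta>t_0$ elsewhere. Put $\gamma=1/d-1/p>0$.

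Given a solution $\varrho\ge0$ and a constant $K\ge\|G\|_\infty$, set

$$w=\varrho+K,\qquad N=\varrho A-G+2KI,\qquad V=\varrho b-h.\tag{3}$$

With $\mathfrak b=|b|\in L^p$, we then have

$$\operatorname{div}^2N=\operatorname{div}V,\qquad \theta wI\le N\le3\theta^{-1}wI,\qquad |V+h|\le\mathfrak b\,w.\tag{4}$$

Lemmas 4 and 5 use only (4) and the local integrability of $w$ and $V$. Their constants depend on $d,\theta,p,\|\mathfrak b\|_p$ and the domain. Lemma 4 is a form of the classical interior estimate (compare [FS, BKR]).

**Lemma 4.** *If (4) holds near $\overline B_{2r}$ and $r\le1$, then*

$$\|w\|_{L^{d'}(B_r)}\le C\big(r^{-1}\|w\|_{L^1(B_{2r})}+\|h\|_{L^1(B_{2r})}\big).$$

*Proof.* Rescaling multiplies $\|\mathfrak b\|_p$ by $r^{1-d/p}\le1$, so assume $r=1$. Let $f\in C^\infty(\overline B_3)$ be positive. By [CNS] there is a smooth convex $u$ with $\det D^2u=f^d$ in $B_3$ and $u=0$ on $\partial B_3$. Aleksandrov's estimate and convexity give $|u|+|\nabla u|\le C\|f\|_d$ on $B_2$. Also,

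$$N:D^2u\ge\theta w\Delta u\ge\theta d\,wf.$$

Let $\chi\in C_c^\infty(B_2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_1$. Take an integer $k$ with $k-1\ge kd/p$. Test (4) with $\chi^ku$ and take the supremum over $f$. With all norms over $B_2$, this gives

$$\|\chi^kw\|_{d'}\le C\big(\|w\|_1+\|\chi^{k-1}V\|_1\big)<\infty.$$

By Hölder's inequality,

$$\|\chi^{k-1}V\|_1\le\|h\|_1+\|\mathfrak b\|_p\|\chi^kw\|_{d'}^{d/p}\|w\|_1^{1-d/p}.$$

Young's inequality completes the proof. ∎

Pointwise Harnack inequalities fail in this setting. However, the integrals over parallel surfaces satisfy one, uniformly up to the boundary.

**Lemma 5.** *Let (4) hold in $D$, and put $\Lambda(t)=\int_{\{\delta=t\}}w\,d\sigma+\|h\|_{L^1(D)}$. Then*

$$\operatorname*{ess\,sup}_{(0,t_0)}\Lambda\le C\operatorname*{ess\,inf}_{(0,t_0)}\Lambda<\infty.$$

*Proof.* Let $F(t)=\int_{\{\delta=t\}}N\nabla\delta\cdot\nabla\delta\,d\sigma$. Test (4) with $\int_0^{\delta(x)}\psi(t)\,dt$, where $\psi\in C_c^\infty(0,t_0)$. By the coarea formula, $F$ has a locally absolutely continuous version with

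$$F'(t)=\int_{\{\delta=t\}}(N:D^2\delta+V\cdot\nabla\delta)\,d\sigma.$$

Define $f(t)=F(t)+\int_{\{\delta<t\}}h\cdot\nabla\delta\,dx+2\|h\|_1$. Then

$$f\asymp\Lambda,\qquad |f'(t)|\le C\int_{\{\delta=t\}}(1+\mathfrak b)w\,d\sigma.$$

Let $J$ be an interval whose concentric double satisfies $2J\Subset(0,t_0)$. Cover $S_J=\{\delta\in J\}$ by balls of radius $|J|/4$, centred in $S_J$, whose doubles have bounded overlap. The doubles lie in $S_{2J}$. Summing the estimates of Lemma 4 gives

$$\|w\|_{L^{d'}(S_J)}\le C(f)_{2J}.\tag{5}$$

Since $|S_J|\le C|J|$, we have $\|1+\mathfrak b\|_{L^d(S_J)}\le C|J|^\gamma$. Hence

$$\int_J|f'|\le C|J|^\gamma(f)_{2J}.$$

Now let $I\Subset(0,t_0)$ be an interval with midpoint $t_I$. Sum the last inequality, with weights $|J|$, over a Whitney decomposition of $I$. This gives

$$\int_I|f-f(t_I)|\le\int_I\operatorname{dist}(t,\partial I)\,|f'(t)|\,dt\le C|I|^\gamma\int_If.$$

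Consequently, either half $I'$ of $I$ satisfies

$$|(f)_{I'}-(f)_I|\le C_1|I|^\gamma(f)_I.$$

Suppose $C_1|I|^\gamma\le1/2$, and bisect repeatedly towards a point $t\in I$. The products $\prod_{j\ge0}(1\pm2^{-j\gamma-1})$ converge to positive numbers, so $f(t)\asymp(f)_I$. Any two points of $(0,t_0)$ are joined by a bounded number of such intervals. ∎

Apply Lemma 5 to the unit ball with $t_0=3/4$ and rescale. We obtain, for $r\le1$, the doubling inequality

$$\int_{B_r}w\le C\Big(\int_{B_{r/2}}w+r\int_{B_r}|h|\Big).\tag{6}$$

Fix a nonnegative $k\in C_c^\infty(0,1)$ with $\int k=1$.

**Lemma 6.** *Let $M\in L^{p'}(D)$ be a symmetric matrix field and let $V\in L^1(D)$. Suppose that $\operatorname{div}^2M=\operatorname{div}V$ in $D$ and that*

$$\sup_{t>0}\frac1t\int_{\{\delta<t\}}|M|<\infty.\tag{7}$$

*Then there is a unique finite measure $m$ on $\Gamma$ such that*

$$\int_D(M:D^2u+V\cdot\nabla u)=\int_\Gamma\partial_\nu u\,dm\qquad\text{for all }u\in X_p.$$

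*It is the weak limit of $m_\varepsilon=\varepsilon^{-1}k(\delta/\varepsilon)\,(M\nabla\delta\cdot\nabla\delta)\,dx$ as $\varepsilon\to0$.*

*Proof.* Let $\Phi''=k$ with $\Phi(0)=\Phi'(0)=0$, and put $\chi(t)=\Phi(t)/t$. Then $0\le\chi\le1$, $\chi$ vanishes near $0$, and $\chi\to1$ at infinity. Moreover,

$$2\chi'+t\chi''=k,\qquad|\chi'|+t|\chi''|\le C(1+t)^{-2}.$$

Given $u\in X_p$, let $g\in C(\overline D)$ extend $\partial_\nu u$. The function $\zeta=|\nabla u+g\nabla\delta|+|u/\delta+g|$ is bounded and tends to zero uniformly at $\Gamma$. By density, $u\chi(\delta/\varepsilon)$ is an admissible test function. Expanding its derivatives gives

$$\Big|\int_D\chi(\delta/\varepsilon)(M:D^2u+V\cdot\nabla u)-\int g\,dm_\varepsilon\Big|\le C\int_D\frac{\varepsilon\,\zeta|M|}{(\varepsilon+\delta)^2}+C_u\int_D\frac{\varepsilon\delta\,(|M|+|V|)}{(\varepsilon+\delta)^2}.$$

The last term tends to zero by dominated convergence. By (7) and a dyadic decomposition, the measures $\varepsilon(\varepsilon+\delta)^{-2}|M|\,dx$ have bounded mass. Their mass on each compact subset of $D$ tends to zero. So the first term on the right also tends to zero.

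By (7), the measures $m_\varepsilon$ are bounded. Every weak limit point is supported on $\Gamma$ and satisfies the required identity. Finally, for smooth $g$ the function $u=-g\delta$ has $\partial_\nu u=g$. This proves uniqueness, and hence convergence of the whole family. ∎

## 3. Proof of Theorem 1

**(a)** Take $K=\|G\|_\infty$ in (3), and let $\Lambda_0=\operatorname{ess\,sup}\Lambda$, which is finite by Lemma 5. For $t\le t_0/4$, inequality (5) and Hölder's inequality give

$$\|w\|_{L^q(\{t<\delta<2t\})}\le Ct^{1/q-1/d'}\Lambda_0.$$

For $q<d'$ these bounds are summable over dyadic $t$. To handle the compact set $\{\delta\ge t_0/2\}$, apply (6) along finite chains of balls starting in $\{\delta<t_0\}$, and then apply Lemma 4. Altogether,

$$\|w\|_{L^q(D)}\le C\Lambda_0.$$

Since $p'<d'$, we have $N\in L^{p'}(D)$ and $V\in L^1(D)$. Lemma 5 gives (7) for $N$. Lemma 6 therefore provides a measure $\tilde m\ge0$ for the pair $(N,V)$. Its description as a limit, together with Lemma 5, shows that

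$$\tilde m(\Gamma)+\|h\|_1\asymp\Lambda_0\le C(\|w\|_1+\|h\|_1).$$

By the divergence theorem, $m=\tilde m-2K\sigma$ satisfies (2). All the assertions of (a) follow. The trace is determined by $C^2$ test functions, so it does not change if $p>d$ is decreased.

**(b)** We first show that

$$L=A:D^2+b\cdot\nabla:X_p\to L^p(D)$$

is an isomorphism if $A\in\mathrm{VMO}$, or if $d=2$ and $p$ is close to $2$. The drift term is a compact operator, and $L$ is injective by Aleksandrov's maximum principle [GT, Theorem 9.1]. It therefore suffices to consider $b=0$.

For VMO coefficients we use the theorem of Chiarenza, Frasca and Longo [CFL]. For every $1<t<\infty$, the map $A:D^2$ is an isomorphism from $W^{2,t}\cap W^{1,t}_0$ onto $L^t$. Its bounds depend only on $d,t,\theta$, the domain and the VMO modulus.

In the plane we use the classical Cordes argument. After division by $\frac12\operatorname{tr}A$, the operator becomes $\Delta u+\operatorname{Re}(4\lambda\,\partial_z^2u)$ with $\|\lambda\|_\infty\le(1-\theta^2)/(1+\theta^2)$. The $L^p$ norm of the Beurling transform tends to $1$ as $p\to2$. Hence $\|D^2u\|_p\le C\|A:D^2u\|_p$ for compactly supported $u$ and $p$ near $2$. Flattening the boundary, odd reflection and a partition of unity then give

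$$\|u\|_{W^{2,p}}\le C(\|A:D^2u\|_p+\|u\|_p)\qquad\text{on }X_p.$$

Aleksandrov's estimate removes the last term, and the method of continuity gives surjectivity.

Whenever $L$ is an isomorphism, duality (as in [BS]) shows that

$$\int_D\varrho f=\int_\Gamma\partial_\nu(L^{-1}f)\,dm$$

defines the unique solution in $L^{p'}(D)$ with trace $m$. If $f\ge0$, then $L^{-1}f\le0$, so $\partial_\nu L^{-1}f\ge0$. Thus $m\ge0$ implies $\varrho\ge0$. By (a), every nonnegative solution lies in $L^{p'}(D)$, also after $p$ is decreased. This proves the bijection.

For general measurable $A$, extend $A$ by $I$ and let $A_n$ be its mollifications. Let $\varrho_n\ge0$ be the solution for $(A_n,b)$ with trace $m$. The constant in (a) does not depend on $n$, so a subsequence converges weakly in $L^{p'}(D)$ to some $\varrho\ge0$. For $u\in X_p$ we have $A_n:D^2u\to A:D^2u$ in $L^p$. Hence (2) passes to the limit.

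**(c)** For small $t>0$, the set $D_t=\{\operatorname{dist}(\cdot,D)<t\}$ is a $C^2$ domain. Choose $t$ at which the monotone function $t\mapsto\int_{D_t}|\varrho|$ has a finite derivative. Then (7) holds on $D_t$ for $M=\varrho A$, so $\varrho$ has a trace $m_t$ on $\partial D_t$. Let $\varrho_1,\varrho_2\ge0$ be the solutions in $D_t$ with traces $m_t^+$ and $m_t^-$. Uniqueness in $L^{p'}(D_t)$ gives $\varrho=\varrho_1-\varrho_2$. ∎

## 4. A criterion for absolute continuity

The qualitative part of the next lemma is close to results of Orponen [O] and of Azzam, Tolsa and Toro [ATT]. We give a direct martingale proof in the spirit of Kakutani's theorem [K], which also yields the integrability statement.

**Lemma 7.** *Let $\mu\ge0$ be a Radon measure on $\mathbb R^n$ and let $S$ be a Borel set. Suppose that for each $y\in S$ and all $j\ge j(y)$ there are $a_j(y)>0$ and $\alpha_j(y)\ge0$, with $\sum_j\alpha_j(y)^2<\infty$, such that*

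$$\Big|\int f\,d\mu-a_j(y)\int f\,dz\Big|\le\alpha_j(y)\,a_j(y)\,2^{-jn}\tag{8}$$

*whenever $f\in C_c^2(B(y,2^{-j}))$ and $|D^if|\le2^{ij}$ for $i=0,1,2$. Then $\mu$ and Lebesgue measure are mutually absolutely continuous on $S$.*

*If, in addition, $S$ is open and $j(y),\alpha_j(y)$ do not depend on $y$, then $(d\mu/dz)^q\in L^1_{loc}(S)$ for every real $q$.*

*Proof.* **The martingale.** Let $\xi_j$ be independent random vectors with a common smooth density that is positive exactly on the open unit ball. Realize them as coordinates on a product of closed unit balls, with law $P$ and natural filtration $\mathcal F_k$.

The density $\phi$ of $\sum_{j\ge1}2^{-j}\xi_j$ is smooth, supported in $\overline B_1$ and positive near $0$. Put $\phi_k(z)=2^{kn}\phi(2^kz)$. Fix $y_0\in\mathbb R^n$ and $k_0\ge0$. For $k\ge k_0$ define

$$Y_k=y_0+\sum_{k_0<j\le k}2^{-j}\xi_j,\qquad Y=\lim_k Y_k,\qquad X_k=\int\phi_k(z-Y_k)\,d\mu(z).$$

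The function $\phi_k(\cdot-Y_k)$ is the conditional density of $Y$ given $\mathcal F_k$. Hence $X_k$ is a nonnegative martingale. By Kolmogorov's extension theorem there is a finite measure $Q$ with $Q=X_kP$ on each $\mathcal F_k$.

We have $|Y-Y_k|\le2^{-k}$ and $\mathbb E\,\phi_k(z-Y_k)=\phi_{k_0}(z-y_0)$. So, for continuous $f$,

$$\int f(Y)\,dQ=\lim_k\int\mathbb E\big[f(Y_k)\phi_k(z-Y_k)\big]d\mu(z)=\int f(z)\phi_{k_0}(z-y_0)\,d\mu(z).$$

Thus the images of $P$ and $Q$ under $Y$ are

$$\phi_{k_0}(z-y_0)\,dz\qquad\text{and}\qquad\phi_{k_0}(z-y_0)\,d\mu(z).\tag{9}$$

**Its increments.** Let $\Delta_k$ be the supremum of $|X_{k+1}/X_k-1|$ over all values of $\xi_{k+1}$, with $\Delta_k=\infty$ if $X_k=0$. It is $\mathcal F_k$-measurable.

All the kernels involved in $\Delta_k$ have integral $1$ and are supported in $\overline B(Y_k,2^{-k})\subset B(Y,2^{2-k})$. At every sample point with $Y\in S$, condition (8) therefore gives

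$$\Delta_k\le C\alpha_{k-2}(Y)\qquad\text{for all large }k.$$

Define the stopping times $T_l=\inf\{k\ge l:\sum_{j=l}^k\Delta_j^2>1/4\}$. Then $\{Y\in S\}\subset\bigcup_l\{T_l=\infty\}$.

**Moment bounds.** Fix $l$, write $T=T_l$, and put $Z_k=\prod_{l\le j<k\wedge T}X_{j+1}/X_j$. For real $q$ and $|t|\le1/2$ we have $(1+t)^q\le1+qt+C_qt^2$. It follows that

$$Z_k^q\exp\Big(-C_q\sum_{l\le j<k\wedge T}\Delta_j^2\Big)$$

is a supermartingale. Hence $\mathbb EZ_k^q\le e^{C_q/4}$.

Taking $q=2$ shows that the martingale $Z_k$ converges a.s. and in $L^2$ to a limit $Z$. By Fatou's lemma, $\mathbb EZ^q<\infty$ for every real $q$. In particular $Z>0$ a.s.

For $H\in\mathcal F_j$ and $k\ge\max(j,l)$,

$$Q(H\cap\{T>k\})=\mathbb E[X_lZ_k;\,H\cap\{T>k\}].$$

Letting $k\to\infty$ shows that $Q=X_lZ\,P$ on $\{T=\infty\}$, where $X_l>0$. Thus $P$ and $Q$ are equivalent on $\{Y\in S\}$. Since $y_0$ is arbitrary, (9) proves the first assertion.

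In the uniform case, take $y_0\in S$ and $l=k_0$ so large that $Y\in S$ and $T=\infty$ everywhere. Then $(d\mu/dz)(Y)=X_{k_0}\mathbb E[Z\mid Y]$, where $X_{k_0}$ is a positive constant. Jensen's inequality proves the second assertion for $q\ge1$ and $q<0$, and the remaining $q$ follow. ∎

## 5. Proof of Theorem 2

Work in a small neighbourhood $U\Subset\Omega$ of $\overline D$. In (3), take $K=0$ if $G=0$ and $h=0$, and $K=1+\|G\|_{L^\infty(U)}$ otherwise. In both cases

$$|V|\le\mathfrak b\,w,\qquad\mathfrak b=|b|+|h|\in L^p(U).$$

So (4) holds with $0$ in place of $h$, and Lemma 4 and (6) apply without their $h$ terms.

The case $w\equiv0$ in $D$ is trivial. Otherwise, (6) and the connectedness of $D$ show that $w$ has positive integral on every ball centred in $\overline D$.

Fix $x\in\Gamma$, and write $B_r=B(x,r)$ for small $r$. Define

$$W(r)=(w)_{B_r},\qquad e(r)=\frac{(|w-W(r)|)_{B_r}}{W(r)}\le2,\qquad\beta_*(r)=\beta(x,r)+r^{1-d/p}.$$

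All constants below are independent of $x$ and $r$.

### Step 1. A reverse Hölder inequality

There is a finite $q\ge d'$ with $1/s+1/q<1$ such that

$$(w^q)_{B_{r/2}}^{1/q}\le CW(r).\tag{10}$$

If $s>d$, take $q=d'$ and use Lemma 4.

If $A\in\mathrm{VMO}$, then (10) holds for every finite $q$, by the following standard bootstrap. Rescale to $r=1$, which does not worsen the VMO modulus. Lemma 4 and a covering give $\|w\|_{L^{d'}(B_{3/4})}\le CW(1)$.

Suppose that $\|w\|_{L^{q_1}(B_R)}\le CW(1)$, where $q_1\ge d'$. Let $R'<R$ and $q_1<q_2<\infty$, with $1/q_2\ge1/q_1-\gamma$. For $f\in C_c^\infty(B_{R'})$, solve $A:D^2u=f$ in $B_1$ with zero boundary values. By [CFL] and Sobolev's inequality, $u\in W^{2,p}$ and

$$\|u\|_{W^{2,q_2'}}+\|u\|_{W^{1,t}}\le C\|f\|_{q_2'},\qquad\frac1t=\frac1{q_2'}-\frac1d.$$

Test (4) with $\zeta u$, where $\zeta\in C_c^\infty(B_R)$ equals $1$ on $B_{R'}$. Since $|N-wA|\le CK\le CW(1)$ and $1/p+1/q_1+1/t\le1$, we get

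$$\Big|\int wf\Big|\le C\int_{B_R}(1+\mathfrak b)w(|u|+|\nabla u|)+CW(1)\|u\|_{W^{2,1}}\le CW(1)\|f\|_{q_2'}.$$

Thus $\|w\|_{L^{q_2}(B_{R'})}\le CW(1)$. Finitely many such steps give (10).

### Step 2. Decay of the relative oscillation

We use a Campanato-type comparison, as in [DK], to find $\tau$, a power of $1/2$, such that

$$e(\tau r)\le\tfrac12e(r)+C\beta_*(r).\tag{11}$$

Write $W=W(r)$, $\beta_*=\beta_*(r)$, $\bar A=A_{x,r}$ and $\bar G=G_{x,r}$. Set

$$\bar N=\varrho_{x,r}\bar A-\bar G+2KI,\qquad P=\varrho(A-\bar A)-(G-\bar G).$$

Then

$$N-\bar N=(w-W)\bar A+P,\qquad\theta WI\le\bar N\le3\theta^{-1}WI.\tag{12}$$

Define $s_0>1$ by $1/s_0=1/s+1/q$. Note that $W\ge1$ unless $G=0$. So (10) and Hölder's inequality give

$$(|P|^{s_0})_{B_{r/2}}^{1/s_0}+r\,(|V|)_{B_{r/2}}\le C\beta_*W.\tag{13}$$

By (12), $\bar A:D^2w=\operatorname{div}V-\operatorname{div}^2P$. Let $\mathcal E$ be the fundamental solution of $\bar A:D^2$, and put

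$$v=\mathcal E*\big(\operatorname{div}(V1_{B_{r/2}})-\operatorname{div}^2(P1_{B_{r/2}})\big).$$

The Calderón–Zygmund inequality in $L^{s_0}$, the bound $|\nabla\mathcal E(y)|\le C|y|^{1-d}$ and (13) give $(|v|)_{B_{r/2}}\le C\beta_*W$.

The function $z=w-v$ solves $\bar A:D^2z=0$ in $B_{r/2}$. Therefore

$$r\sup_{B_{r/4}}|\nabla z|\le C(|z-W|)_{B_{r/2}}\le C(e(r)+\beta_*)W.$$

For every $\tau\le1/4$ it follows that

$$(|w-z(x)|)_{B_{\tau r}}\le C_0\big(\tau e(r)+\tau^{-d}\beta_*\big)W.\tag{14}$$

The value $z(x)$ is the mean of $z$ over an ellipsoid lying between $B_{\theta r/2}$ and $B_{r/2}$. Using $w\ge0$ and (6), we get

$$z(x)\ge(4c_0-C_1\beta_*)W,$$

with $c_0>0$ independent of $\tau$.

Choose $\tau\le1/4$, a power of $1/2$, with $C_0\tau\le c_0/4$. Then choose $\beta_0>0$ with $(C_1+C_0\tau^{-d})\beta_0\le c_0$. If $\beta_*\le\beta_0$, then (14) gives $W(\tau r)\ge c_0W$, and hence

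$$e(\tau r)\le\frac{2C_0}{c_0}\big(\tau e(r)+\tau^{-d}\beta_*\big).$$

This implies (11). If $\beta_*>\beta_0$, then (11) follows from $e\le2$.

For $r\le r'\le2r$ we have $\beta(x,r)\le C\beta(x,r')$. So $\beta_*(2^{-j})$ is square summable when $x\in E$. Iterating (11) and using Young's convolution inequality gives

$$\sum_j\varepsilon(x,2^{-j})^2<\infty\quad\text{for }x\in E,\qquad\text{where }\varepsilon(x,r)=e(r)+\beta_*(r).\tag{15}$$

Under the hypothesis of (b), taking suprema in (11) shows in the same way that $\sum_j\sup_{x\in\Gamma}\varepsilon(x,2^{-j})^2<\infty$.

### Step 3. The trace is close to a multiple of surface measure

Let $\tilde m=m+2K\sigma\ge0$ be the measure of the pair $(N,V)$. Let $g\in C_c^2(B_{r/2})$ satisfy $|D^ig|\le r^{-i}$ for $i\le2$. The function $u=-g\delta$ satisfies $|\nabla u|\le C$, $|D^2u|\le C/r$ and $\partial_\nu u=g$. Subtract the divergence theorem for the constant matrix $\bar N$ from the identity of Lemma 6:

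$$\int g\,d\tilde m-\int_\Gamma g\,(\bar N\nu\cdot\nu)\,d\sigma=\int_D\big[(N-\bar N):D^2u+V\cdot\nabla u\big].$$

By (12), (13) and the Lipschitz continuity of $\nu$,

$$\Big|\int g\,d\tilde m-\big(\bar N\nu(x)\cdot\nu(x)\big)\int g\,d\sigma\Big|\le C\varepsilon(x,r)\,W(r)\,r^{d-1}.\tag{16}$$

Here $\bar N\nu(x)\cdot\nu(x)\asymp W(r)>0$.

### Step 4. Conclusion

Locally, after a rotation, $\Gamma$ is the graph of a $C^2$ function $\varphi$ on a ball in $\mathbb R^{d-1}$, with $|\nabla\varphi|\le1$. Let $\mu$ be the projection of this piece of $\tilde m$. Let $y$ lie in a smaller concentric ball, and put $x=(y,\varphi(y))$.

For $f$ as in (8) and large $j$, put

$$g(z)=f(z')\,\zeta\big(2^j(z_d-\varphi(y))\big),$$

where $\zeta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. On the graph, $g(z)=f(z')$. Apply (16), with $r=2^{3-j}$, to a fixed multiple of $g$. The area element is Lipschitz, so we obtain (8) with

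$$a_j(y)=\sqrt{1+|\nabla\varphi(y)|^2}\;\bar N\nu(x)\cdot\nu(x),\qquad\alpha_j(y)=C\varepsilon(x,2^{3-j}).$$

The set $E$ is Borel because $\beta$ is continuous. By (15) and Lemma 7, $\tilde m$ and $\sigma$ are mutually absolutely continuous on $E$. Under the hypothesis of (b), every real power of $d\tilde m/d\sigma$ is integrable on $\Gamma$. Since $m=\tilde m-2K\sigma$, and $K=0$ in case (c), only the formula in (a) remains.

For $\sigma$-a.e. $x$, the number $c=(d\tilde m/d\sigma)(x)$ satisfies $|\tilde m-c\sigma|(B_r)=o(r^{d-1})$. For $x\in E$ we also have $\varepsilon(x,r)\to0$, by (11). Taking for $g$ in (16) a rescaled nonnegative bump centred at $x$, we get $\bar N\nu(x)\cdot\nu(x)\to c$. Subtracting $2K$ gives the formula. ∎

## 6. Counterexamples

We extend a Riesz product to the plane by convolution, in the manner of Beurling and Ahlfors. The kernel is chosen so that the equation holds exactly.

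Fix an even function $\psi\in C_c^\infty(-1,1)$ with $\int\psi=1$ and $\int y^2\psi(y)\,dy=-1$. Put $\tilde\psi(y)=-y^2\psi(y)$, so that $\int\tilde\psi=1$. In this section $x=x_1$ and $t=x_d$. For a smooth function $R$ on $\mathbb R$, define

$$U_R(x,t)=\int\psi(y)R(x-ty)\,dy,\qquad\tilde U_R(x,t)=\int\tilde\psi(y)R(x-ty)\,dy.$$

Then $\partial_x^2\tilde U_R+\partial_t^2U_R=0$ and $U_R(x,0)=R(x)$. So $M_R=\operatorname{diag}(\tilde U_R,U_R,\dots,U_R)$ satisfies $\operatorname{div}^2M_R=0$.

Let $D$ and $\Sigma$ be as in Theorem 3. For $g\in C_c^\infty(\mathbb R^d)$ with $\operatorname{supp}g\cap\Gamma\subset\Sigma$, integration by parts gives

$$\int_DM_R:D^2(-tg)=\int_\Sigma gR\,d\sigma.\tag{17}$$

### Proof of Theorem 3

**The measure.** Replace $\omega$ by $\min(\omega,\omega(1))$, and put $\omega_j=\omega(4^{-j})$. For a small $\lambda>0$ with $\lambda\omega_0\le1/2$, set

$$c_j=\lambda(\omega_j-\omega_{j-1}/4),\qquad j\ge1.$$

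Concavity and telescoping give

$$0\le c_j\le\lambda\omega_j,\qquad\sum_{j=1}^k4^jc_j=\lambda(4^k\omega_k-\omega_0).\tag{18}$$

If $(c_j)$ were in $\ell^2$, then (18) and Young's inequality would put $(\omega_k)$ in $\ell^2$, contrary to the hypothesis. So $\sum c_j^2=\infty$.

By Zygmund's theorem on Riesz products [Z, Chapter V, §7], the functions

$$R_k(x)=\prod_{j=1}^k(1+c_j\cos4^jx),\qquad R_0=1,$$

therefore converge weakly to a singular $2\pi$-periodic measure $\mu\ge0$, of mass $2\pi$ per period.

**An estimate for its averages.** For $0<t\le1$, define $k$ by $4^{-k-1}<t\le4^{-k}$. For $t>1$, put $k=0$. For $f\in C_c^\infty(-1,1)$ and $f_t=t^{-1}f(\cdot/t)$, we claim that

$$\Big|\mu*f_t(x)-R_k(x)\int f\Big|\le C_f\,\lambda\omega(t)\,R_k(x).\tag{19}$$

By (18), $|(\log R_k)'|\le2\lambda4^k\omega_k$. Hence, for $|y-x|\le t$,

$$|R_k(y)-R_k(x)|+t|R_k'(y)|\le C\lambda\omega_kR_k(x).\tag{20}$$

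This is trivial when $k=0$. Since $\omega_k\le4\omega(t)$, it proves (19) with $R_k$ in place of $\mu$.

For the remainder, let $T_l=R_l/R_k$ for $l\ge k$. For $j>k$, all frequencies of $T_j-T_{j-1}$ have modulus at least $\frac23 4^j$. The absolute values of its Fourier coefficients sum to at most $c_j2^{j-k}$. So $T_l-1=\Theta_l'$, where

$$\|\Theta_l\|_\infty\le\tfrac32\sum_{j>k}c_j2^{j-k}4^{-j}\le C\lambda\omega_k\,t.$$

Write $R_l-R_k=R_k\Theta_l'$, integrate by parts and use (20). This gives

$$|(R_l-R_k)*f_t(x)|\le\|\Theta_l\|_\infty\,\big\|(f_t(x-\cdot)R_k)'\big\|_1\le C_f\lambda\omega_kR_k(x).$$

Letting $l\to\infty$ proves (19).

**The coefficient.** For $t\ne0$ define

$$\varrho=\mu*\psi_{|t|}(x),\qquad\tilde\varrho=\mu*\tilde\psi_{|t|}(x),\qquad a=\tilde\varrho/\varrho,$$

and put $a(x,0)=1$. By (19), both $\varrho$ and $\tilde\varrho$ equal $R_k(x)\big(1+O(\lambda\omega(|t|))\big)$. They are positive if $\lambda$ is small. For $t>0$,

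$$t\,\partial_x(\mu*f_t)=\mu*(f')_t,\qquad t\,\partial_t(\mu*f_t)=-\mu*((yf)')_t.$$

The kernels on the right have integral zero. So (19) yields

$$|a-1|+|t|\,|\nabla a|\le C\lambda\omega(|t|).$$

Consider two points at distance $\ell$. If both lie in $\{|t|\le2\ell\}$, their values of $a$ differ by at most $C\lambda\omega(2\ell)\le2C\lambda\omega(\ell)$. Otherwise the segment joining them lies in $\{|t|\ge\ell\}$. The gradient bound then gives the same estimate, because $\omega(t)/t$ is nonincreasing. For small $\lambda$, therefore, $a$ has modulus $\omega$ and $\frac12\le a\le2$.

**The equation and the trace.** The matrices $M_{R_k}$ converge to $\varrho A$ locally uniformly on $\{t\ne0\}$. Their $L^1$ norms over a period in $x$ are bounded uniformly in $k$ and $t$. Hence they converge in $L^1_{loc}(\mathbb R^d)$, and $\operatorname{div}^2(\varrho A)=0$ on $\mathbb R^d$. Lemma 4 gives $\varrho\in L^{d'}_{loc}$.

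Passing to the limit in (17) shows that on $\Sigma$ the trace is $\mu(dx_1)\,dx_2\cdots dx_{d-1}$. This measure is nonzero and singular. ∎

### An exceptional sphere

Let $\Phi$ be a smooth diffeomorphism of $\mathbb R^d$ taking the convex domain $D$ onto a ball. The image of $\varrho\,dx$ under $\Phi$ solves the Kolmogorov equation with the continuous coefficients

$$(D\Phi\,A\,D\Phi^T)\circ\Phi^{-1}\qquad\text{and}\qquad(A:D^2\Phi)\circ\Phi^{-1}.$$

By (2), its trace is the image of $m$ multiplied by a positive continuous function. This trace is not absolutely continuous. So "almost every sphere" in [BS, Theorem 2.2] cannot be replaced by "every sphere".

### Theorem 1(c) fails for continuous $G\ne0$

Put $\hat\psi(\xi)=\int\psi(y)e^{-iy\xi}dy$ and

$$\varrho=\sum_{j\ge1}j^{-1/2}\,\hat\psi(4^jt)\cos4^jx.$$

Define $\tilde\varrho$ in the same way from $\tilde\psi$. Both series are dominated by $C(1+\log^+(1/|t|))$, so they converge in $L^q_{loc}$ for every finite $q$.

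The function $\hat\psi-\hat{\tilde\psi}$ is a Schwartz function vanishing at $0$. Hence $\sum_j|\hat\psi-\hat{\tilde\psi}|(4^jt)\le C$, and the series for $\varrho-\tilde\varrho$ converges uniformly. So $G=\operatorname{diag}(\varrho-\tilde\varrho,0,\dots,0)$ is continuous.

The matrix $\varrho I-G$ is the limit of $M_R$ as $R$ runs through the partial sums of $\sum j^{-1/2}\cos4^jx$. Therefore $\Delta\varrho=\operatorname{div}^2G$.

If $\varrho$ had a trace, (17) would show that this lacunary series is a measure on the circle. Its Fejér means would then be bounded in $L^1$. The $L^1$ and $L^2$ norms are equivalent on lacunary polynomials [Z, Chapter V, §8], so we would get $\sum1/j<\infty$. Hence $\varrho$ has no trace.
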